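\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.02in]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black,urlcolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ui}[1]{\bigl|\!\bigl|\!\bigl| #1 \bigr|\!\bigr|\!\bigr|}
\newcommand{\Ui}[1]{\Bigl|\!\Bigl|\!\Bigl| #1 \Bigr|\!\Bigr|\!\Bigr|}

\title[Sharp Weighted Crossed-Heinz Inequalities]{Sharp Weighted Crossed-Heinz Inequalities in Every Unitarily Invariant Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

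\begin{abstract}
For positive semidefinite $A,B\in M_n(\C)$, let $\Phi(A,B)$ be any nonnegative linear combination of the products
\[
A^tB^{1-t},\qquad B^{1-t}A^t,\qquad A^{t/2}B^{1-t}A^{t/2},\qquad B^{(1-t)/2}A^tB^{(1-t)/2},
\]
where $t\in[0,1]$ may vary from term to term. We prove that a bound $\Phi(a,b)\le\alpha a+\beta b$ for nonnegative scalars already implies
\[
\ui{\Phi(A,B)}\le\ui{\alpha A+\beta B}
\]
in every dimension and every unitarily invariant norm. This gives the optimal constant for all coefficients and exponents. Special cases are Bourin's crossed-Heinz inequality, recently proved by Tian and Xu, and the norm form of Ando's Young inequality. We also extend Bourin's inequality to any number of matrices, show that the passage from scalars to matrices fails in general for three matrices, and obtain the sharp remainder $4t(1-t)\|A-B\|_1^2$ in the trace norm.
\end{abstract}

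\maketitle

\section{Introduction and Main Results}

Throughout, $A$ and $B$ are positive semidefinite elements of the matrix algebra $M_n(\C)$, and $\ui{\cdot}$ is an arbitrary unitarily invariant norm. The Schatten $p$-norm is written $\|\cdot\|_p$, and a zeroth power means the identity $I$. The Heinz inequality of Bhatia and Davis~\cite{BD93} bounds the norm of $A^tB^{1-t}+A^{1-t}B^t$ by that of $A+B$ for $0<t<1$, and Ando's Young inequality~\cite{And95} gives
\begin{equation}\label{eq:ando}
\ui{A^tB^{1-t}}\le\ui{tA+(1-t)B}.
\end{equation}
For the crossed sum $C_t(A,B):=A^tB^{1-t}+B^tA^{1-t}$, Bourin~\cite[Question~4]{Bou09} raised the problem of proving
\begin{equation}\label{eq:bourin}
\ui{C_t(A,B)}\le\ui{A+B}.
\end{equation}
Unlike~\eqref{eq:ando}, this cannot hold for individual singular values~\cite{BELV15}.

Kittaneh and Ricard~\cite{KR25} settled the range $\frac14\le t\le\frac34$, and Sababheh and Bourin~\cite{SB26} the case $n=2$. Tian and Xu~\cite{TXa} then treated the operator and Frobenius norms for all $n$ and $t$, the latter in the sharp form
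\begin{equation}\label{eq:frob}
\|C_t(A,B)\|_2^2+4t(1-t)\|A-B\|_2^2\le\|A+B\|_2^2 .
\end{equation}
In a second paper~\cite{TXb} they proved~\eqref{eq:bourin} in full, deducing it from
\begin{equation}\label{eq:sandwich}
\ui{A^{t/2}B^{1-t}A^{t/2}+B^{t/2}A^{1-t}B^{t/2}}\le\ui{A+B}\qquad(0<t\le\tfrac12).
\end{equation}
Bourin and Sababheh~\cite{BS26} have shown that~\eqref{eq:bourin} is reversed for positive definite matrices when $t\notin[0,1]$.

We show that neither the equal coefficients nor the matching exponents in~\eqref{eq:bourin} and~\eqref{eq:sandwich} are needed. For $0\le t\le1$, a \emph{monomial of exponent $t$} is one of the expressions
\[
A^tB^{1-t},\qquad B^{1-t}A^t,\qquad A^{t/2}B^{1-t}A^{t/2},\qquad B^{(1-t)/2}A^tB^{(1-t)/2}.
\]
A \emph{generalized Heinz sum} $\Phi(A,B)$ is a finite linear combination, with nonnegative coefficients, of monomials of arbitrary exponents.

\begin{theorem}\label{thm:main}
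Let $\Phi$ be a generalized Heinz sum, and let $\alpha,\beta>0$ satisfy $\Phi(a,b)\le\alpha a+\beta b$ for all scalars $a,b\ge0$. Then, for all $n\ge1$ and all positive semidefinite $A,B\in M_n(\C)$,
\begin{equation}\label{eq:main}
\ui{\Phi(A,B)}\le\ui{\alpha A+\beta B}.
\end{equation}
In particular,
\begin{equation}\label{eq:constant}
\ui{\Phi(A,B)}\le\Bigl(\max_{0\le a\le1}\Phi(a,1-a)\Bigr)\ui{A+B},
\end{equation}
and this constant is optimal for each $\Phi$, each $n$, and each norm.
\end{theorem}

Two consequences deserve a separate statement. The first joins~\eqref{eq:ando} and~\eqref{eq:bourin} in one family. The second strengthens~\eqref{eq:bourin}, which is its case $\tau=0$, and carries the constant of~\eqref{eq:frob} into every norm.

\begin{corollary}\label{cor:weighted}
Let $0<t,t'<1$, $0\le\lambda\le1$, and $\mu:=\lambda t+(1-\lambda)t'$. Then
\begin{equation}\label{eq:young}
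\ui{\lambda A^tB^{1-t}+(1-\lambda)B^{1-t'}A^{t'}}\le\ui{\mu A+(1-\mu)B}.
\end{equation}
Moreover, for every real $\tau$,
\begin{equation}\label{eq:hyperbolic}
\ui{C_t(A,B)}\le\ui{(\cosh\tau)(A+B)+2\sqrt{t(1-t)}\,(\sinh\tau)(A-B)},
\end{equation}
and $2\sqrt{t(1-t)}$ is the largest constant for which this holds for all $\tau$.
\end{corollary}

Theorem~\ref{thm:main} has no analogue for three matrices; Section~\ref{sec:several} contains a counterexample in $M_2(\C)$. Bourin's inequality itself does extend.

\begin{theorem}\label{thm:several}
Let $m\ge2$, let $A_1,\dots,A_m\in M_n(\C)$ be positive semidefinite, and let $0<t<1$. Then
\begin{equation}\label{eq:several}
\Ui{\sum_{j\ne l}A_j^tA_l^{1-t}}\le(m-1)\,\Ui{\sum_{j=1}^mA_j},
\end{equation}
with equality when all the $A_j$ coincide.
\end{theorem}

Finally, \eqref{eq:frob} remains true in the trace norm, and this determines the equality case of~\eqref{eq:bourin} for all finite Schatten exponents.

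\begin{theorem}\label{thm:trace}
Let $A,B\in M_n(\C)$ be positive semidefinite and let $0<t<1$. Then
\begin{equation}\label{eq:trace}
\|C_t(A,B)\|_1^2+4t(1-t)\|A-B\|_1^2\le\|A+B\|_1^2,
\end{equation}
and the constant $4t(1-t)$ is optimal. For $1\le p<\infty$, one has $\|C_t(A,B)\|_p=\|A+B\|_p$ exactly when $A=B$.
\end{theorem}

The Schatten version of~\eqref{eq:trace} is false for $p>2$, as $A=\operatorname{diag}(1,\varepsilon)$ and $B=\operatorname{diag}(1,0)$ show for small $\varepsilon>0$. We do not settle it for $1<p<2$.

The proofs use none of the inequalities~\eqref{eq:ando}--\eqref{eq:sandwich}, but they borrow two ideas from Tian and Xu. One is to correct each monomial by a linear term that cancels in the sum~\cite[Section~3]{TXa}. The other is to compare eigenvalues through a congruence that depends on a threshold~\cite[Section~2]{TXb}. There the congruence requires the spectra to be bounded in terms of the threshold, whereas the corrected monomials below need no such restriction.

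\section{Quadratic Form Bounds for the Ky Fan Norms}\label{sec:kyfan}

For a Hermitian matrix $Z$, write $Z[w]:=w^*Zw$, and let $\lambda_1(Z)\ge\lambda_2(Z)\ge\cdots$ be its eigenvalues. The order $\le$ between Hermitian matrices is the Loewner order. The Ky Fan norm $\|\cdot\|_{(k)}$ is the sum of the $k$ largest singular values. By Fan's dominance theorem~\cite[Theorem~IV.2.2]{Bha97}, it is enough to consider these norms.

Fix $1\le k\le n$ and two orthonormal families $u_1,\dots,u_k$ and $v_1,\dots,v_k$ in $\C^n$. Define
\[
\Lambda(W):=\re\sum_{i=1}^ku_i^*Wv_i,\qquad
\varphi(Z):=\sum_{i=1}^kZ\Bigl[\frac{u_i+v_i}2\Bigr],\qquad
\psi(Z):=\sum_{i=1}^k\frac{Z[u_i]+Z[v_i]}2 .
\]
For $T\ge0$, polarization gives
\begin{equation}\label{eq:polar}
\re u^*Tv=T\Bigl[\frac{u+v}2\Bigr]-T\Bigl[\frac{u-v}2\Bigr]\le T\Bigl[\frac{u+v}2\Bigr].
\end{equation}
Together with convexity and Ky Fan's maximum principle, this shows that
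\begin{equation}\label{eq:chain}
\Lambda(T)\le\varphi(T)\le\psi(T)\le\|T\|_{(k)} .
\end{equation}
Put $\delta(T):=\|T\|_{(k)}-\varphi(T)\ge0$. The plan is to find one pair of scalars that controls all monomials at once.

\begin{theorem}\label{thm:holder}
The nonnegative numbers
\[
a:=\varphi(A)+\tfrac12\delta(A+B),\qquad b:=\varphi(B)+\tfrac12\delta(A+B)
\]
satisfy $a+b=\|A+B\|_{(k)}$, and $\Lambda(W)\le a^tb^{1-t}$ for every $t\in[0,1]$ and every monomial $W$ of exponent $t$.
\end{theorem}

Three lemmas precede the proof. The first turns pointwise estimates into Ky Fan estimates.

\begin{lemma}\label{lem:minmax}
Let $T\ge0$ and $0\le\eta<1$, and let $\E$ be a Hermitian quadratic form on $\C^n\oplus\C^n$. Suppose that for each $\lambda>0$ there is a linear map $(u,v)\mapsto\xi\in\C^n$ such that
\begin{equation}\label{eq:certificate}
\E(u,v)\le\frac\lambda2\bigl(\|u\|^2+\|v\|^2\bigr)+(T-\lambda I)[\xi]+\eta\,(T-\lambda I)[v]
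\end{equation}
for all $u,v$. Then $\sum_{i=1}^k\E(u_i,v_i)\le\|T\|_{(k)}$.
\end{lemma}

\begin{proof}
For $w\in\C^k$, take $u=\sum_iw_iu_i$ and $v=\sum_iw_iv_i$, so that $\|u\|=\|v\|=\|w\|$. There is a Hermitian $E\in M_k(\C)$ with $E[w]=\E(u,v)-\eta T[v]$, and~\eqref{eq:certificate} becomes
\[
E[w]\le(1-\eta)\lambda\|w\|^2+(T-\lambda I)[\xi].
\]
Let $1\le i\le k$ and $\lambda>\lambda_i(T)$. The vectors $w$ for which $\xi$ is orthogonal to the first $i-1$ eigenvectors of $T$ form a subspace of codimension at most $i-1$, and on it $(T-\lambda I)[\xi]\le0$. The min-max principle gives $\lambda_i(E)\le(1-\eta)\lambda$. Letting $\lambda\downarrow\lambda_i(T)$ and summing over $i$, we obtain $\Tr E\le(1-\eta)\|T\|_{(k)}$. It remains to add $\eta\sum_iT[v_i]\le\eta\|T\|_{(k)}$.
\end{proof}

For the next two lemmas, let $t,\alpha\in(0,1)$, $s:=1-t$, and $\beta:=1-\alpha$. Set
\[
c:=2\Bigl(\frac t\alpha+\frac s\beta\Bigr)^{-1},\qquad
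\sigma:=\frac{ct}{2\alpha},\qquad \rho:=\frac{cs}{2\beta},\qquad r:=\rho-\sigma,\qquad \omega:=\frac r3 .
\]
Then
\begin{equation}\label{eq:relations}
2\sigma=1-r,\qquad 2\rho=1+r,\qquad \frac{\rho\beta}{\sigma\alpha}=\frac st .
\end{equation}
If $t\le\alpha$, then $0\le r<1$ and $0<\sigma\le\frac12\le\rho$.

\begin{lemma}\label{lem:scalar}
Let $t\le\alpha$ and $x\ge0$. For $p,q\in\C$ and $z:=(x^t-1)(p+q)$,
\begin{equation}\label{eq:scalar1}
2\sigma\alpha\bigl|p+\tfrac z2\bigr|^2+r\alpha x|p|^2
\le|p|^2+|q|^2+(\alpha x-1)\bigl(|p+\rho z|^2+\omega|q+\rho z|^2\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:scalar2}
2\sigma\alpha x^t+r\alpha x\le1+(\alpha x-1)(2\rho x^{t/2}-r)^2 .
\end{equation}
\end{lemma}

\begin{proof}
All coefficients in~\eqref{eq:scalar1} are real, so we may take $p,q$ real. Put $f:=x^t$, $e:=\rho z$, $N:=(p+e)^2+\omega(q+e)^2$, and
\[
G_1:=p^2+q^2-N-2\sigma\bigl(p+\tfrac z2\bigr)^2,\qquad G_2:=p^2+q^2-N,\qquad G_3:=N-rp^2 .
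\]
With these three numbers held fixed, define
\[
G(\theta,y):=\theta G_1+(1-\theta)G_2+yG_3 .
\]
This function is nonincreasing in $\theta$, and~\eqref{eq:scalar1} says that $G(\alpha,\alpha x)\ge0$.

Let $L:=2(p+q)\bigl(\sigma(p-q)+e\bigr)$. Expanding, with $f(p+q)=p+q+z$ and~\eqref{eq:relations}, one finds
\begin{equation}\label{eq:identity}
G_1=R_1-fL,\qquad G_2=R_2-\frac\rho\sigma(f-1)L,\qquad G_3=R_3+L,
\end{equation}
where
\begin{align*}
R_1&:=r(q+z)^2+\sigma\bigl(\tfrac12+\rho\bigr)z^2-\omega(q+e)^2,\\
R_2&:=q^2-2qe+\bigl(\tfrac2\sigma-1\bigr)e^2-\omega(q+e)^2,\\
R_3&:=2\sigma(q-e)^2+\omega(q-2e)^2 .
\end{align*}
Clearly $R_3\ge0$. Since $\sigma\le\frac12$ and $\omega\le\frac13$,
\[
R_2\ge q^2-2qe+3e^2-\tfrac13(q+e)^2=\tfrac23(q-2e)^2\ge0 .
\]
Also $(q+e)^2=(q+z-\sigma z)^2\le2(q+z)^2+2\sigma^2z^2$. As $2\omega\le r$ and $2\omega\sigma\le\frac12+\rho$, this gives $R_1\ge0$. Now put
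\[
y_0(\theta):=\theta f+(1-\theta)\frac\rho\sigma(f-1).
\]
The multiples of $L$ in~\eqref{eq:identity} cancel in $G(\theta,y_0(\theta))$. Hence
\begin{equation}\label{eq:line}
G(\theta,y_0(\theta))\ge0\qquad\text{whenever }0\le\theta\le1\text{ and }y_0(\theta)\ge0 .
\end{equation}
We have $y_0(1)=f$, while~\eqref{eq:relations} and $x^t\le s+tx$ give $y_0(\alpha)=\alpha\bigl(1+(f-1)/t\bigr)\le\alpha x$.

If $\alpha x\le f$, there is therefore a $\theta\in[\alpha,1]$ with $y_0(\theta)=\alpha x$, and $G(\alpha,\alpha x)\ge G(\theta,\alpha x)\ge0$ by~\eqref{eq:line}.

If $\alpha x>f$, then $x>x^t$, so $f>1$ and $\gamma:=1+2\rho(f-1)>1$. The relation $(p+e)+(q+e)=\gamma(p+q)$ yields
\[
p=(1-h)(p+e)-h(q+e),\qquad h:=\tfrac12(1-\gamma^{-1})\in(0,\tfrac12).
\]
Since $(1-h)^2+3h^2\le1$, the Cauchy--Schwarz inequality gives $p^2\le(p+e)^2+\frac13(q+e)^2$. Multiplication by $r$ shows that $G_3\ge0$. Thus $G(\alpha,\alpha x)\ge G(1,\alpha x)\ge G(1,f)\ge0$, and~\eqref{eq:scalar1} is proved.

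For~\eqref{eq:scalar2}, put $y:=x^{t/2}$. By~\eqref{eq:relations}, the right side minus the left side equals
\begin{align*}
&4\rho(1-\alpha x)(1-y)(\sigma+\rho y)+2\sigma\alpha(x-y^2)\\
&\qquad=4\rho\alpha(1-x)(1-y)(\sigma+\rho y)+\frac{2\sigma\alpha}t\bigl[tx+s-y^2-rs(1-y)^2\bigr].
\end{align*}
Here $(1-x)(1-y)\ge0$. Since $r\le1$, the bracket is at least $tx+2sy-(1+s)y^2$. This is nonnegative by the weighted arithmetic-geometric mean inequality, because $t+2s=1+s$ and $x^ty^{2s}=y^{2(1+s)}$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $T:=\alpha A+\beta B$ and $0\le Y\le B^s$. The inequality
\begin{equation}\label{eq:linear}
\Lambda(W)\le\varphi(tA+sB)+\frac12\Bigl(\frac t\alpha+\frac s\beta\Bigr)\delta(T)
\end{equation}
holds for $W=A^tY$ when $t\le\alpha$, and for $W=A^{t/2}YA^{t/2}$ when $0<t<1$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:minmax} three times. Each time it suffices to verify~\eqref{eq:certificate} for $\lambda=1$, since replacing $A,B,Y$ by $A/\lambda,B/\lambda,Y/\lambda^s$ gives the general case.

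For $u,v\in\C^n$, put $p:=(u+v)/2$ and $q:=(u-v)/2$, so that $\|p\|^2+\|q\|^2=\frac12(\|u\|^2+\|v\|^2)$. Let $g:=(A^tu+v)/2$ if $W=A^tY$, and $g:=A^{t/2}p$ if $W=A^{t/2}YA^{t/2}$. From~\eqref{eq:polar} and $Y\le B^s\le tI+sB$,
\begin{equation}\label{eq:first}
\re u^*Wv\le Y[g]\le t\|g\|^2+sB[g].
\end{equation}

Suppose first that $t\le\alpha$. Since $T-c(tA+sB)=r(\alpha A-\beta B)$, inequality~\eqref{eq:linear} is equivalent to $\sum_i\E(u_i,v_i)\le\|T\|_{(k)}$ for
\[
\E(u,v):=c\re u^*Wv+r(\alpha A-\beta B)[p].
\]
Put $p':=2\rho g-rp$. Then $g=(p'+rp)/(1+r)$, and convexity gives $2\rho B[g]\le B[p']+rB[p]$. Inserting this into~\eqref{eq:first}, we get
\begin{equation}\label{eq:second}
\E(u,v)\le2\sigma\alpha\|g\|^2+r\alpha A[p]+\beta B[p'].
\end{equation}

Let $W=A^tY$. With $z:=(A^t-I)u$ we have $g=p+z/2$ and $p'=p+\rho z$. Set $q':=q+\rho z$. Apply~\eqref{eq:scalar1} to each coordinate in an orthonormal eigenbasis of $A$, and add the nonnegative term $\omega\beta B[q']$. Then~\eqref{eq:second} gives
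\[
\E(u,v)\le\|p\|^2+\|q\|^2+(T-I)[p']+\omega(T-I)[q'].
\]
Because $p'-q'=v$, every Hermitian $Z$ satisfies
\[
Z[p']+\omega Z[q']=\frac{Z[p'+\omega q']+\omega Z[v]}{1+\omega}.
\]
Thus~\eqref{eq:certificate} holds with $\xi=(p'+\omega q')/\sqrt{1+\omega}$ and $\eta=\omega/(1+\omega)$.

Let $W=A^{t/2}YA^{t/2}$. Now $p'=(2\rho A^{t/2}-rI)p$, so~\eqref{eq:scalar2} and~\eqref{eq:second} give $\E(u,v)\le\|p\|^2+(T-I)[p']$. Thus~\eqref{eq:certificate} holds with $\xi=p'$ and $\eta=0$.

Suppose next that $t>\alpha$, and put $\nu:=s\alpha/\beta<t$. For either choice of $W$, inequality~\eqref{eq:first} can be written as
\begin{equation}\label{eq:third}
\re u^*Wv\le\frac s\beta(T-I)[g]+\bigl(I-\nu(A-I)\bigr)[g].
\end{equation}
We also have
\begin{equation}\label{eq:scalar3}
\bigl(1-\nu(x-1)\bigr)y\le(t-\nu)x+\frac s\beta\qquad(x\ge0,\ 0\le y\le s+tx).
\end{equation}
Indeed, the right side is positive and equals $1+(t-\nu)(x-1)$. The left side is either nonpositive or at most $(1-\nu(x-1))(1+t(x-1))\le1+(t-\nu)(x-1)$.

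For $W=A^{t/2}YA^{t/2}$, take $y=x^t$ in~\eqref{eq:scalar3}. By~\eqref{eq:third}, the form $\frac\beta s\bigl(\re u^*Wv-(t-\nu)A[p]\bigr)$ satisfies~\eqref{eq:certificate} with $\xi=g$ and $\eta=0$. Since $(t-\nu)A=tA+sB-\frac s\beta T$, Lemma~\ref{lem:minmax} yields
\[
\Lambda(W)\le\varphi(tA+sB)+\frac s\beta\,\delta(T).
\]
This implies~\eqref{eq:linear}, as $s/\beta<t/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:holder} and~\ref{thm:main}]
The identity $a+b=\|A+B\|_{(k)}$ is immediate, and the exponents $t=0,1$ are covered by~\eqref{eq:chain}. Let $0<t<1$.

The right side of~\eqref{eq:linear} is unchanged when $(A,t,\alpha)$ and $(B,s,\beta)$ are interchanged. It is also unchanged when the families $(u_i)$ and $(v_i)$ are interchanged, which replaces $\Lambda(W)$ by $\Lambda(W^*)$. At least one of the conditions $t\le\alpha$ and $s\le\beta$ holds. Lemma~\ref{lem:linear} therefore gives~\eqref{eq:linear} for all four monomials of exponent $t$ and all $\alpha\in(0,1)$.

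Choose $a'>a$ and $b'>b$, put $\alpha:=a'/(a'+b')$, and apply this to the pair $A/\alpha$, $B/\beta$. Then $T=A+B$, and each monomial $W$ of exponent $t$ in $A,B$ satisfies
\[
\alpha^{-t}\beta^{-s}\Lambda(W)\le\frac t\alpha\,a+\frac s\beta\,b\le a'+b'.
\]
Hence $\Lambda(W)\le(a')^t(b')^s$. Letting $a'\downarrow a$ and $b'\downarrow b$ proves Theorem~\ref{thm:holder}.

In Theorem~\ref{thm:main} we may assume $\alpha=\beta=1$, because $\Phi(A/\alpha,B/\beta)$ is again a generalized Heinz sum. Let $u_i$ and $v_i$ be left and right singular vectors for the $k$ largest singular values of $\Phi(A,B)$. The coefficients of $\Phi$ are nonnegative, so Theorem~\ref{thm:holder} gives
\[
\|\Phi(A,B)\|_{(k)}=\Lambda\bigl(\Phi(A,B)\bigr)\le\Phi(a,b)\le a+b=\|A+B\|_{(k)}.
\]
This proves~\eqref{eq:main}, and~\eqref{eq:constant} follows by homogeneity. Equality in~\eqref{eq:constant} is attained at $A=a_0I$, $B=(1-a_0)I$, where $a_0$ is a point at which the maximum occurs.
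\end{proof}

For $k=1$ the dimension plays no role, and we obtain an extension of~\cite[Corollary~2.2]{TXa}.

\begin{corollary}\label{cor:cstar}
Let $\Phi,\alpha,\beta$ be as in Theorem~\ref{thm:main}. Then $\|\Phi(A,B)\|\le\|\alpha A+\beta B\|$ for all positive elements $A,B$ of a unital $C^*$-algebra.
\end{corollary}

\begin{proof}
Represent the algebra faithfully on a Hilbert space. The estimates~\eqref{eq:certificate} in the proof of Lemma~\ref{lem:linear} remain valid, with the spectral theorem for $A$ in place of an eigenbasis. Letting $\lambda\downarrow\|T\|$ in them gives $\E(u,v)\le\|T\|$ for unit vectors $u,v$, which replaces Lemma~\ref{lem:minmax}. Thus Theorem~\ref{thm:holder} holds for $k=1$, and it remains to take the supremum of $\Lambda(\Phi(A,B))$ over unit vectors $u_1,v_1$.
\end{proof}

\section{Averaging Argument for Several Matrices}\label{sec:several}

We keep the functionals $\Lambda,\varphi,\psi$ of Section~\ref{sec:kyfan}. The freedom to choose $Y\le B^s$ in Lemma~\ref{lem:linear} allows us to compare each $A_j$ with the mean of the other matrices. Put $s:=1-t$, $\alpha:=1/m$, $\beta:=1-\alpha$, and
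\[
T:=\frac1m\sum_{j=1}^mA_j,\qquad B_j:=\frac1{m-1}\sum_{l\ne j}A_l,\qquad Y_j:=\frac1{m-1}\sum_{l\ne j}A_l^s .
\]
Then $T=\alpha A_j+\beta B_j$ for every $j$, and $0\le Y_j\le B_j^s$ by the operator concavity of $x^s$~\cite[Chapter~V]{Bha97}.

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Taking adjoints, we may assume $t\le\frac12$. Let $\chi:=\varphi$ if $t\le\alpha$, and $\chi:=\psi$ if $t>\alpha$. We claim that
\begin{equation}\label{eq:each}
\Lambda(A_j^tY_j)\le\chi(tA_j+sB_j)+\|T\|_{(k)}-\chi(T)\qquad(1\le j\le m).
\end{equation}

The coefficient $\frac12(t/\alpha+s/\beta)$ in~\eqref{eq:linear} is affine in $t$. It equals $1/(2\beta)\le1$ at $t=0$ and $1$ at $t=\alpha$. For $t\le\alpha$, the claim is therefore a consequence of Lemma~\ref{lem:linear}.

Let $\alpha<t\le\frac12$. For scalars $u,v\in\C$ and $x\ge0$, the Cauchy--Schwarz inequality and the concavity of $x^{2t}$ give
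\[
\Bigl|\frac{x^tu+v}2\Bigr|^2\le\frac{1+x^{2t}}2\cdot\frac{|u|^2+|v|^2}2\le(s+tx)\,\frac{|u|^2+|v|^2}2 .
\]
Combine this with~\eqref{eq:third} and~\eqref{eq:scalar3} in an eigenbasis of $A_j$. With $\nu=s\alpha/\beta$, it follows that the form
\[
\frac\beta s\Bigl(\re u^*A_j^tY_jv-\frac{t-\nu}2\bigl(A_j[u]+A_j[v]\bigr)\Bigr)
\]
satisfies~\eqref{eq:certificate} for $\lambda=1$, with $\xi=(A_j^tu+v)/2$ and $\eta=0$. Scaling and Lemma~\ref{lem:minmax} now give
\[
\Lambda(A_j^tY_j)\le\psi(tA_j+sB_j)+\frac s\beta\bigl(\|T\|_{(k)}-\psi(T)\bigr).
\]
Since $s<\beta$, the claim follows from~\eqref{eq:chain}.

Finally, sum~\eqref{eq:each} over $j$. As $\sum_j(tA_j+sB_j)=mT$, the terms containing $\chi$ cancel, leaving $\Lambda\bigl(\sum_jA_j^tY_j\bigr)\le\|mT\|_{(k)}$. Choosing $u_i,v_i$ to be the leading singular vectors of $\sum_jA_j^tY_j$ proves~\eqref{eq:several}.
\end{proof}

Other sums in three variables can violate their scalar bounds. For nonnegative scalars, $a_1^ta_2^s+a_2^ta_3^s+a_3^ta_1^s\le a_1+a_2+a_3$. Consider, however,
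\[
A_1=\frac t2\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad
A_3=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
As $t\downarrow0$ we have $t^t\to1$ and $t^s\to0$. Hence $A_1+A_2+A_3\to I$, whereas
\[
A_1^tA_2^s+A_2^tA_3^s+A_3^tA_1^s\longrightarrow\begin{pmatrix}1/2&0\\1/2&1\end{pmatrix}.
\]
The second row of the limit has length $\sqrt5/2>1$. The cyclic inequality thus fails in the operator norm for all small $t>0$.

\section{Weighted Cauchy--Schwarz Estimate for the Trace Norm}\label{sec:trace}

Let $0<t<1$ and $s:=1-t$. We use the splitting $C_t(A,B)=U+V^*$ from~\cite[Section~3]{TXa}, in which
\[
U=U(A,B):=A^tB^s-\tfrac{2t-1}2(A-B),\qquad V=V(A,B):=A^sB^t+\tfrac{2t-1}2(A-B).
\]
The scalar inequality behind~\eqref{eq:frob}, also from that paper, is
\begin{equation}\label{eq:UV}
C_t(a,b)^2\le2U(a,b)^2+2V(a,b)^2\le(a+b)^2-4ts(a-b)^2\qquad(a,b\ge0).
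\end{equation}
We recall the argument. For $a,b>0$ and $w:=\frac12\log(a/b)$, the number $d:=a^tb^s-a^sb^t=2\sqrt{ab}\,\sinh((2t-1)w)$ lies between $0$ and $d_0:=(2t-1)(a-b)=2\sqrt{ab}\,(2t-1)\sinh w$. The middle term of~\eqref{eq:UV} is therefore
\[
C_t(a,b)^2+(d-d_0)^2=4ab+d^2+(d-d_0)^2\le4ab+d_0^2,
\]
and $4ab+d_0^2$ is the right side. Since $d/(a-b)\to2t-1$ as $a\to b$, we also have
\begin{equation}\label{eq:limit}
\frac{(a+b)^2-C_t(a,b)^2}{(a-b)^2}\longrightarrow4ts\qquad(a\to b>0).
\end{equation}

To pass to the trace norm we use a weighted Cauchy--Schwarz estimate, of the kind familiar from quantum $\chi^2$-divergences~\cite{TKRWV10}. For $t=\frac12$, inequality~\eqref{eq:trace} also follows from the Fuchs--van de Graaf inequality~\cite{FG99} in its unnormalized form.

\begin{proof}[Proof of Theorem~\ref{thm:trace} and Corollary~\ref{cor:weighted}]
In proving~\eqref{eq:trace} we may assume, by continuity, that $A$ and $B$ are positive definite. Take orthonormal bases with $Ae_i=a_ie_i$ and $Bf_j=b_jf_j$. Given $Z\in M_n(\C)$, choose a unitary $Q$ with $\|Z\|_1=\Tr Q^*Z$. Since $\sum_{i,j}(a_i+b_j)|e_i^*Qf_j|^2=\Tr(A+B)$, the Cauchy--Schwarz inequality gives
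\[
\|Z\|_1^2\le\Tr(A+B)\sum_{i,j}\frac{|e_i^*Zf_j|^2}{a_i+b_j}.
\]
For $Z=U$, $V$, and $A-B$, the entry $e_i^*Zf_j$ is $e_i^*f_j$ times $U(a_i,b_j)$, $V(a_i,b_j)$, and $a_i-b_j$, respectively. Hence~\eqref{eq:UV} yields
\begin{align*}
\|C_t(A,B)\|_1^2+4ts\|A-B\|_1^2
&\le2\|U\|_1^2+2\|V\|_1^2+4ts\|A-B\|_1^2\\
&\le\Tr(A+B)\sum_{i,j}(a_i+b_j)|e_i^*f_j|^2=\|A+B\|_1^2 .
\end{align*}
Multiples of the identity and~\eqref{eq:limit} show that the constant is optimal.

If $A=B$, then $C_t(A,B)=A+B$. If $A\ne B$, let $x$ and $y$ be the singular value vectors of $C_t(A,B)$ and $A+B$. By Theorem~\ref{thm:main}, $x$ is weakly majorized by $y$, so $x\le x'$ entrywise for some $x'$ majorized by $y$~\cite[Chapter~II]{Bha97}. By~\eqref{eq:trace}, $\sum_ix_i<\sum_iy_i=\sum_ix_i'$, so $x\ne x'$. Consequently $\|x\|_p<\|x'\|_p\le\|y\|_p$ for $1\le p<\infty$. This proves Theorem~\ref{thm:trace}.

By Theorem~\ref{thm:main}, the inequalities of Corollary~\ref{cor:weighted} need only be checked for scalars. For~\eqref{eq:young}, add two instances of Young's inequality. For~\eqref{eq:hyperbolic}, put $\kappa:=2\sqrt{ts}\le1$. The coefficients $\cosh\tau\pm\kappa\sinh\tau$ are positive, and
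\[
\bigl((a+b)\cosh\tau+\kappa(a-b)\sinh\tau\bigr)^2
=(a+b)^2-\kappa^2(a-b)^2+\bigl((a+b)\sinh\tau+\kappa(a-b)\cosh\tau\bigr)^2,
\]
which is at least $C_t(a,b)^2$ by~\eqref{eq:UV}. For any other constant $\kappa$, and $a$ close enough to $b$, the last square vanishes at a suitable $\tau$. By~\eqref{eq:limit}, the inequality can then hold for all $\tau$ only if $\kappa^2\le4ts$.
\end{proof}

\end{document}
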